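\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}

\calclayout
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

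\title[The strong Mordell--Weil problem]{The strong Mordell--Weil problem for cubic hypersurfaces of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the strong form of Manin's Mordell--Weil problem for smooth cubic hypersurfaces of dimension $n\ge 23$ over number fields: all rational points arise from finitely many of them by drawing chords through pairs of distinct points. Over $\Q$ the least number of generators is exactly $n+2$. The proof recovers the field operations on a rational line from triangles of lines, and then spreads generation along lines supplied by the circle method. We also prove a finite generation theorem for hypersurfaces of any degree $d\ge3$ and large dimension over totally imaginary number fields.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The Mordell--Weil Problem for Cubic Hypersurfaces}
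Let $X\subset\P^{n+1}$ be a smooth cubic hypersurface over a number field $k$. If $x,y\in X(k)$ are distinct and the line through them is not contained in $X$, this line meets $X$ in a third rational point $x\circ y$. We call a subset of $X(k)$ \emph{chord-closed} if it is stable under this partial operation. The set \emph{generated} by $B\subset X(k)$ is the smallest chord-closed set containing $B$.

For $n=1$, the Mordell--Weil theorem says that finitely many points yield all of $X(k)$ by chords and tangents. Manin asked what happens in higher dimension \cite{Man68}. For $n\ge2$ the problem has two versions, distinguished in \cite[\S1.4]{KM01} and named \emph{strong} and \emph{weak} in \cite[\S0.4]{Man10}, where they are discussed for surfaces. The strong version reads as follows.

\begin{quest}[Manin]\label{question}
Is $X(k)$ generated by a finite set?
\end{quest}

In the weak version one may also adjoin the residual point of every rational tangent line at a point already constructed. A single such step produces a Zariski dense subset of a divisor. In the strong version, only finitely many points are available after finitely many steps.

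The positive results in the literature concern the weak version or a modified operation. Siksek \cite{Sik12} proved weak generation by one point for cubic surfaces with two skew rational lines. Papanikolopoulos and Siksek \cite{PS17} proved it for all smooth cubic hypersurfaces over $\Q$ with $n\ge48$, and Brandes and Dietmann \cite[Theorem A.1]{BD21} lowered this bound to $n\ge 29$. Manin \cite{Man94} and Kanevsky--Manin \cite{KM01} obtained finite generation for certain rational cubic surfaces after changing the composition law, and Vioreanu \cite{Vio08} collected numerical evidence. We know of no result in the literature that answers Question \ref{question} for a smooth cubic with $n\ge2$ and $X(k)\ne\emptyset$.

We answer it for all $n\geq23$. Let $\rk(X)$ be the least cardinality of a set generating $X(k)$.

\begin{thm}[Theorem \ref{main}]\label{intro main}
Let $X$ be a smooth cubic hypersurface of dimension $n\ge23$ over a number field $k$. Let $s$ be the number of real places $v$ for which $X(k_v)$ is disconnected. Then $X(k)$ is finitely generated, and
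\[
\max(n+2,s)\le \rk(X)\le n+1+\max(1,s).
\]
In particular, $\rk(X)=n+2$ if $k$ has at most one real place.
\end{thm}

The proof also improves the bound for the weak version from $29$ to $23$ and extends that result to all number fields; see Corollary \ref{weak}. We do not settle Question \ref{question} for $2\le n\le22$. In particular, the case of surfaces remains open.

\subsection{Proof Strategy}
We enlarge a chord-closed set $\Sigma$ from a line to a divisor, and then to $X$.

First we find a rational point $x$ such that the rational lines of $X$ through $x$ span the tangent hyperplane. The lines through $x$ are parametrized by a complete intersection of type $(2,3)$, on which the circle method provides rational points. This step determines the bound $23$.

Two general lines through $x$ are sides of a triangle on $X$, and the chord operation on this triangle is multiplication in $k^\times$. A line lying in two triangles thus carries two multiplications with different origins. We show that together they generate its affine rational points from two suitable points. One more point on each of $n-1$ other lines then generates the smooth rational points of the tangent section at $x$.

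Once $\Sigma$ contains these points, an identity involving four chords shows that a general line of $X$ through two points of $\Sigma$ has almost all of its rational points in $\Sigma$. A single further generator therefore gives a second tangent section. A general rational line meets the two sections in two points of $\Sigma$, and in this way we reach the general rational points of an archimedean open set. A connectedness argument finishes the proof.

\subsection{Lines and Chords as Arithmetic Tools}
Several ingredients have precedents. The idea of recovering the ground field from two group laws on a projective line is due to Manin \cite{Man10}, who used it for reconstruction theorems and proposed it as a route to finite generation. Rational lines were obtained from cubic sections of the quadric of asymptotic directions by Browning, Chan and Rome \cite{BCR26}; Lemma \ref{density} is a density version of that argument.

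Papanikolopoulos and Siksek \cite{PS17} join two given points by applying an existence theorem to an auxiliary complete intersection, and then enlarge a real open set by chord operations. Zhang \cite{Zha26} uses the complete intersection of conics through two points in a similar way to prove strong approximation. Lemma \ref{connecting} applies this technique to pairs of chords.

\subsection{An Application to Hypersurfaces of Higher Degree}
Let $X$ now have degree $d\ge3$. We call $\Sigma\subset X(k)$ \emph{chord-closed} if the following holds: whenever a line not contained in $X$ cuts out the cycle $x_1+\dots+x_d$, where $x_1,\dots,x_{d-1}\in\Sigma$ are not all equal, we have $x_d\in\Sigma$. For $d=3$ this is the previous notion. Each step again uses a line through two distinct known points.

\begin{thm}[Theorem \ref{higher}]\label{intro higher}
Let $k$ be a totally imaginary number field and let $d\ge3$. There is an integer $N(d,k)$ such that, for every smooth hypersurface $X$ of degree $d$ and dimension $n\ge N(d,k)$ over $k$, some finite set generates all rational points of a Zariski dense open subset of $X$. If $X$ is general, then some finite set generates $X(k)$.
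\end{thm}

\subsection{The Organization of the Paper}
Section \ref{sec lines} constructs rational lines through a point. Section \ref{sec tangent} generates a tangent section from $n+1$ points, and Section \ref{sec chords} proves the identity of four chords. Theorem \ref{intro main} is proved in Section \ref{sec main}, and Theorem \ref{intro higher} in Section \ref{sec higher}. Appendix \ref{sec real} contains the facts we need about real cubic hypersurfaces.

\section{Rational Lines through a Point}\label{sec lines}

In this section we fix notation and show that the rational lines through a suitable rational point are Zariski dense among all lines through it.

\begin{conv}
In Sections \ref{sec lines}--\ref{sec main} and in Appendix \ref{sec real}, $k$ is a number field, $n\ge23$, $V=k^{n+2}$, and $X\subset\P(V)$ is defined by a nonsingular cubic form $F(v)=T(v,v,v)$, with $T$ symmetric and trilinear. We use the same letter for a point and a vector representing it, and likewise for linear subspaces. The letter $\Sigma$ denotes a chord-closed subset of $X(k)$.
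\end{conv}

For $x\in X$, let $H_x=\{T(x,x,\cdot)=0\}$ be the tangent hyperplane, and put $D_x=X\cap H_x$. Choose a complement $U$ of $x$ in $H_x$, so that $\dim U=n$. Then
\begin{equation}\label{nodal}
F(wx+u)=w\,q(u)+c(u)\quad(u\in U),\qquad q(u)=3T(x,u,u),\quad c=F|_U.
\end{equation}
The lines of $X$ through $x$ are parametrized by $Y_x=\{q=c=0\}\subset\P(U)$. The quadratic form $T(x,\cdot,\cdot)$ on $V$ is the orthogonal sum of $q/3$ and a hyperbolic plane. We call $x$ an \emph{Eckardt point} if $q=0$. Otherwise
\begin{equation}\label{param}
P(u)=u-\frac{c(u)}{q(u)}\,x
\end{equation}
identifies $\P(U)\setminus\{q=0\}$ with an open subset of $D_x$.

\begin{lem}\label{geometry}
(i) A linear section of $X$ of codimension $j\le 2$ has singular locus of dimension at most $j-1$. In particular it is geometrically integral.

(ii) The vectors $x$ for which $T(x,\cdot,\cdot)$ has rank at most $r$ form an affine variety of dimension at most $r$.

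(iii) There is a dense open subset $X^\circ\subset X$ such that, for $x\in X^\circ$, the form $T(x,\cdot,\cdot)$ is nondegenerate and $Y_x$ is a smooth complete intersection of type $(2,3)$.

(iv) If a line $\langle a,b\rangle\subset X$ meets $X^\circ$, then the linear forms $T(a,a,\cdot)$, $T(a,b,\cdot)$ and $T(b,b,\cdot)$ are linearly independent.
\end{lem}

\begin{proof}
(i) In suitable coordinates all but $j$ of the partial derivatives of $F$ vanish on the singular locus of the section. If this locus had dimension at least $j$, the remaining ones would have a common zero on it.

(ii) The cone $\{(x,y):T(x,y,\cdot)=0\}$ meets the diagonal of $V\times V$ only at the origin, so its dimension is at most $n+2$. Its fibers over the variety in question have dimension at least $n+2-r$.

(iii) The Gauss map $x\mapsto H_x$ is finite, hence generically unramified, and its differential at $x$ is given by $q$. The Fano scheme of lines of $X$ is smooth of dimension $2n-4$ by \cite{AK77}, and $Y_x$ is the fiber over $x$ of the universal line. Now apply generic smoothness.

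(iv) The span of the three forms depends only on the line, so we may take $a=x\in X^\circ$ and $b\in U$. The first form is nonzero and vanishes on $U$. The other two are independent on $U$, by the Jacobian criterion for $Y_x$ at $b$.
\end{proof}

We use the following arithmetic results.

\begin{thm}\label{inputs}
Let $W$ be a smooth cubic hypersurface over $k$.

(i) \cite{BV14} If $\dim W\ge8$, then $W(k)\ne\emptyset$.

(ii) \cite{Kol02} If $\dim W\ge2$ and $W(k)\neq\emptyset$, then $W$ is $k$-unirational. Hence $W(k)$ is Zariski dense.

(iii) \cite{Ski97} If $\dim W\ge15$, then $W$ satisfies weak approximation.
\end{thm}

We call a real quadratic form \emph{balanced} if it has at least $10$ positive and at least $10$ negative eigenvalues.

\begin{lem}\label{density}
(i) Every linear section of $X$ of codimension $2$ defined over $k$ has Zariski dense $k$-points.

(ii) Let $x\in X^\circ(k)$, and suppose that $q$ is balanced at every real place. Then $Y_x(k)$ is Zariski dense in $Y_x$.
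\end{lem}

\begin{proof}
(i) Let $W$ be the section and let $Z\subsetneq W$ be closed. By Lemma \ref{geometry}(i) and Bertini's theorem, a general $\P^9$ over $k$ in the span of $W$ cuts out a smooth cubic of dimension $8$ that is not contained in $Z$. By Theorem \ref{inputs}, this cubic has a $k$-point outside $Z$.

(ii) At a finite place the anisotropic part of $q$ has dimension at most $4$. As $n\ge23$, the Witt index of $q$ is at least $10$ at every place. By the Hasse--Minkowski theorem, the quadric $\{q=0\}$ contains a linear space $\Lambda\cong\P^9$ defined over $k$.

Let $Z\subsetneq Y_x$ be closed. The group $\SO(q)$ acts transitively on the quadric and has Zariski dense $k$-points. By Kleiman's transversality theorem \cite{Kle74}, for general $g\in\SO(q)(k)$ the intersection $g\Lambda\cap Y_x$ is a smooth cubic of dimension $8$, while $\dim(g\Lambda\cap Z)\le7$. We conclude as in (i).
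\end{proof}

Put $\XX=\prod_{v\mid\infty}X(k_v)$, with its analytic topology. By Theorem \ref{inputs}, $X(k)$ is dense in $\XX$, and it remains so after we remove a proper Zariski closed subset.

By Lemma \ref{real}, for each real place $v$ the manifold $X(k_v)$ consists of an \emph{odd} component and at most one \emph{even} component. Let
\[
\eps:\XX\longrightarrow(\Z/2)^s
\]
record the places at which a point lies on the even component. The fibers of $\eps$ are the connected components of $\XX$, and $\eps(x\circ y)=\eps(x)+\eps(y)$. Let $\Omega\subset\XX$ be the open set where $q$ is balanced at every real place. By Lemma \ref{real}(ii), $\Omega$ meets $\eps^{-1}(0)$.

\begin{defn}
A point of $X^\circ(k)\cap\Omega$ is called \emph{good}.
\end{defn}

Good points exist, and Lemma \ref{density}(ii) applies to each of them.

\section{Generating a Tangent Section}\label{sec tangent}

In this section we generate $D_x^{\sm}(k)$ from $n+1$ points, for a good point $x$.

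For $z\in X(k)$, the map $y\mapsto z\circ y$ is given by
\begin{equation}\label{reflection}
t_z(y)=y-\frac{T(y,y,z)}{T(y,z,z)}\,z.
\end{equation}
We call the pair $(y,z)$ \emph{transversal} if $T(y,y,z)T(y,z,z)\ne0$. This means that $y$ and $z$ span a line meeting $X$ in three distinct points. The map $t_z$ is an involution of the open set of points transversal to $z$.

\begin{lem}\label{spreading}
Let $x\in X(k)$ be a point that is not an Eckardt point. If $\Sigma$ contains the $k$-points of a dense open subset of $D_x$, then $D_x^{\sm}(k)\subset\Sigma$.
\end{lem}

\begin{proof}
Let $z\in D_x^{\sm}(k)$. The linear form $T(\cdot,z,z)$ is nonzero on $H_x$, and hence so is the quadratic form $T(\cdot,\cdot,z)$. Neither can vanish on the integral cubic $D_x$, so $t_z$ restricts to a birational involution of $D_x$. By \eqref{param}, $D_x(k)$ is Zariski dense. For general $y\in D_x(k)$, both $y$ and $t_z(y)$ lie in $\Sigma$, and $z=y\circ t_z(y)$.
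\end{proof}

The next lemma generates the field from two multiplications.

\begin{lem}\label{field}
Write $k=\Q(\theta)$ with $\theta\ne0,\pm1$. Let $S\subset k$ contain $\theta$ and $\theta^2$. Suppose that $S\setminus\{0\}$ and $(S-1)\setminus\{0\}$ are cosets of subgroups $\Gamma_0$ and $\Gamma_1$ of $k^\times$. Then $S=k$.
\end{lem}

\begin{proof}
We have $\theta\in\Gamma_0$ and $\theta+1\in\Gamma_1$. The set $S$ is invariant under $t\mapsto gt$ for $g\in\Gamma_0$, and under $t\mapsto1+g(t-1)$ for $g\in\Gamma_1$. Conjugating translations by these maps shows that
\[
M=\{m\in k:S+m=S\}
\]
is a module over the subring $R\subset k$ generated by $\Gamma_0$ and $\Gamma_1$.

The maps $\alpha(t)=\theta t$ and $\beta(t)=(\theta+1)t-\theta$ preserve $S$, and
\[
\alpha(\beta(t))=\beta(\alpha(t))+\theta(1-\theta).
\]
Hence $\theta(1-\theta)\in M$. Since $\theta$ is a unit of $R$, we get $(\theta-1)R\subset M$. As $\theta\in S$, it follows that $(\theta-1)R\subset S-1$. Thus $R\setminus\{0\}\subset\Gamma_1\subset R^\times$. So $R$ is a field containing $\theta$. Therefore $R=k$, and $S=k$.
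\end{proof}

\begin{defn}
Let $x$ be a good point. A \emph{frame} at $x$ is a $k$-basis $e_1,\dots,e_n$ of $U$ consisting of points of $Y_x$ such that
\[
\beta_{1j}\ne0\ \ (2\le j\le n),\qquad\beta_{23}\ne0,\qquad\tau_{12}\ne\tau_{13}.
\]
Here $\beta_{ij}=T(x,e_i,e_j)$ and, when $\beta_{ij}\ne0$, $\tau_{ij}=-T(e_i,e_i,e_j)/(2\beta_{ij})$. The \emph{lines of the frame} are $L_i=\langle x,e_i\rangle\subset X$.
\end{defn}

Frames exist, and their lines can be chosen to avoid any finite subset of $X\setminus\{x\}$. Indeed, we may choose the $e_i$ successively, and at each step we have to avoid finitely many hyperplanes and points. The condition $\tau_{12}\ne\tau_{13}$ is of this kind, because $T(x,e_1,\cdot)$ and $T(e_1,e_1,\cdot)$ are independent on $U$. The variety $Y_x$ is irreducible, lies in no hyperplane, and has dense $k$-points by Lemma \ref{density}.

Fix a frame and an index $j\ge2$. By \eqref{nodal},
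\[
F(wx+\alpha e_1+\alpha'e_j)=6\beta_{1j}\,\alpha\alpha'\,(w-\tau_{1j}\alpha-\tau_{j1}\alpha').
\]
So the plane spanned by $L_1$ and $L_j$ cuts out a triangle. Parametrize two of its sides by
\[
A_j(\sigma)=e_1+(\tau_{1j}+\sigma)x,\qquad A'_j(\sigma')=e_j+(\tau_{j1}+\sigma')x.
\]
For $\sigma,\sigma'\in k^\times$ we have
\begin{equation}\label{triangle}
A_j(\sigma)\circ A'_j(\sigma')=\sigma'A_j(\sigma)-\sigma A'_j(\sigma')=\sigma'A_j(0)-\sigma A'_j(0).
\end{equation}
This point lies on the third side and depends only on $\sigma'/\sigma$. Consequently, for $\sigma_1\in k^\times$,
\begin{equation}\label{multiply}
\bigl(A_j(\sigma)\circ A'_j(\sigma')\bigr)\circ A_j(\sigma_1)=A'_j(\sigma'\sigma_1/\sigma),
\end{equation}
and the same formula holds with $A_j$ and $A'_j$ exchanged.

\begin{prop}\label{fill lines}
Given a frame at a good point, there are $n+1$ points that generate all but finitely many $k$-points of each line of the frame.
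\end{prop}

\begin{proof}
Choose $\theta$ as in Lemma \ref{field}, and put $p(t)=e_1+(\tau_{12}+t(\tau_{13}-\tau_{12}))x$. Let $\Sigma$ be generated by
\[
p(\theta),\quad p(\theta^2),\quad A'_2(1),\ \dots,\ A'_n(1).
\]
Let $S_j$ and $S'_j$ be the sets of $\sigma\in k^\times$ with $A_j(\sigma)\in\Sigma$ and $A'_j(\sigma)\in\Sigma$, respectively. Both are nonempty. By \eqref{multiply}, a quotient of two elements of either set multiplies the other set into itself. Hence $S_j$ and $S'_j$ are cosets of the same subgroup of $k^\times$.

For $j=2$ and $j=3$, this shows that $S=\{t\in k:p(t)\in\Sigma\}$ satisfies the hypotheses of Lemma \ref{field}. Thus $S=k$, and then $S_j=S'_j=k^\times$ for all $j$.
\end{proof}

\begin{prop}\label{fill section}
Let $x$ be a good point. Suppose that $\Sigma$ contains all but finitely many $k$-points of each line of a frame at $x$. Then $D_x^{\sm}(k)\subset\Sigma$.
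\end{prop}

\begin{proof}
Put $U_j=\langle e_1,\dots,e_j\rangle$. We show by induction on $j\ge2$ that $P(u)\in\Sigma$ for all rational $u$ in a dense open subset of $U_j$. The case $j=n$ and Lemma \ref{spreading} then give the result.

For $j=2$ and $\alpha\alpha'\ne0$, we have $P(\alpha e_1+\alpha'e_2)=\alpha A_2(0)+\alpha'A'_2(0)$. By \eqref{triangle}, this point equals $A_2(-\lambda\alpha')\circ A'_2(\lambda\alpha)$ for every $\lambda\in k^\times$, so it lies in $\Sigma$.

Let $j\ge3$. Since $\beta_{12}\beta_{13}\beta_{23}\ne0$, the form $q$ has rank $3$ on $U_3$, so $q|_{U_j}$ is geometrically irreducible. It does not divide $c|_{U_j}$. Indeed, if $c=\ell q$ on $U_j$ for a linear form $\ell$, then $\tau_{12}=-\ell(e_1)=\tau_{13}$.

Put $f=c/q$, and write the points of $U_j$ as $u+\alpha e_j$ with $u\in U_{j-1}$. Then
\[
P(u+\alpha e_j)=P(u)+\alpha\bigl(e_j+t(u,\alpha)x\bigr),\qquad
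t(u,\alpha)=\frac{f(u)-f(u+\alpha e_j)}{\alpha}.
\]
The rational function $t$ has a pole along the quadric $q(u)+6\alpha T(x,u,e_j)=0$. This equation involves $\alpha$, because $\beta_{1j}\ne0$. Hence $\partial t/\partial\alpha$ is not identically zero.

For general rational $(u,\alpha)$, the points $P(u)$ and $p=e_j+t(u,\alpha)x$ therefore lie in $\Sigma$, and $\partial t/\partial\alpha$ does not vanish at $(u,\alpha)$. If the line through these two points were contained in $X$, then $P(u)+\gamma p=P(u+\gamma e_j)$ for general $\gamma$, and $t(u,\gamma)$ would be constant in $\gamma$. So the line is not contained in $X$, and $P(u+\alpha e_j)=P(u)\circ p\in\Sigma$.
\end{proof}

\section{Connecting Points on a Line}\label{sec chords}

The chord operation is undefined for two points on a line of $X$. In this section we reach the other points of such a line by a detour through a residual conic.

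\begin{lem}\label{four chords}
Let $a,b\in V$ span a line contained in $X$, and put $z=a+b$. Suppose that $y\in X(k)$ satisfies
\[
T(a,a,y)=T(z,z,y)\ne0,\qquad T(b,b,y)\ne0,\qquad T(z,y,y)\ne0.
\]
Then all the compositions below are defined, and
\[
z=y\circ\bigl(b\circ(a\circ(b\circ y))\bigr).
\]
\end{lem}

\begin{proof}
Since $T(b,b,y)\neq0$, the point $y$ is not on $L=\langle a,b\rangle$. For $v,v'\in L$ put
\[
Q(v)=T(y,v,v),\qquad B(v,v')=2T(y,v,v'),\qquad\lambda(v)=T(y,y,v).
\]
Then $F(y+v)=3(Q(v)+\lambda(v))$. If $y+v\in X$, and if $p\in L$ satisfies $Q(p)\ne0$, then the line through these points is not in $X$, and
\[
p\circ(y+v)=y+v-\frac{B(v,p)+\lambda(p)}{Q(p)}\,p.
\]
The hypothesis $Q(a)=Q(a+b)$ means that $B(a,b)=-Q(b)$. Put $\nu=-\lambda(b)/Q(b)$ and $\mu=-\lambda(z)/Q(a)$. Composing successively with $b$, $a$ and $b$ gives
\[
y\longmapsto y+\nu b\longmapsto y+\nu b+\mu a\longmapsto y+\mu z.
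\]
Since $\mu\ne0$ and $Q(z)\ne0$, we obtain $y\circ(y+\mu z)=z$.
\end{proof}

\begin{prop}\label{line closure}
Let $H$ be a hyperplane over $k$ such that $(X\cap H)^{\sm}(k)\subset\Sigma$. Let $L\subset X$ be a line that is not contained in $H$ and contains two points of $\Sigma$. Then $(L\cap X^\circ)(k)\subset\Sigma$.
\end{prop}

\begin{proof}
Let $a,b\in L\cap\Sigma$ be distinct, and let $z\in(L\cap X^\circ)(k)$ be different from both. Choose representatives with $z=a+b$. Let $h$ be an equation of $H$. The forms
\[
h,\quad T(a,a,\cdot),\quad T(a,b,\cdot),\quad T(b,b,\cdot)
\]
are linearly independent. This follows from Lemma \ref{geometry}(iv), since the last three vanish on $L$ and $h$ does not.

Let $V'\subset V$ be the subspace of codimension $2$ defined by $h$ and by
\[
T(z,z,\cdot)-T(a,a,\cdot)=2T(a,b,\cdot)+T(b,b,\cdot).
\]
Then $T(a,a,\cdot)$ and $T(b,b,\cdot)$ are nonzero on $V'$. So is $T(z,\cdot,\cdot)$, which is nondegenerate on $V$. None of these three forms vanishes on the integral cubic $X\cap\P(V')$. By Lemma \ref{density}(i), this cubic has a $k$-point $y$ outside their zero loci and outside the finite set $\Sing(X\cap H)$. Then $y\in\Sigma$, and Lemma \ref{four chords} gives $z\in\Sigma$.
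\end{proof}

\section{Finite Generation}\label{sec main}

In this section we determine the chord-closed sets that contain the smooth rational points of a tangent section and one further point. Theorem \ref{intro main} follows from this description.

A pair of points of $\XX$ is \emph{transversal} if it is so at every archimedean place. For each $z\in\XX$, the points transversal to $z$ form a dense open set. The operation $\circ$ is defined and continuous on transversal pairs.

\begin{lem}\label{clopen}
Let $\OO\subset\XX$ be a nonempty open set such that $y\circ y'\in\OO$ for every transversal pair $y,y'\in\OO$. Then $\OO=\eps^{-1}(E)$ for a subgroup $E\subset(\Z/2)^s$.
\end{lem}

\begin{proof}
Let $z$ lie in the closure of $\OO$, and choose $y\in\OO$ transversal to $z$. Take $z'\in\OO$ close to $z$. Then $w=z'\circ y$ lies in $\OO$ and is close to $z\circ y$. Hence $y'=z\circ w$ is close to $y$ and lies in $\OO$. So $z=w\circ y'\in\OO$.

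Thus $\OO$ is open and closed, and it has the form $\eps^{-1}(E)$. Since transversal pairs are dense, $E$ is closed under addition.
\end{proof}

\begin{thm}\label{structure}
Let $x\in X(k)$ be a point that is not an Eckardt point. Suppose that $D_x^{\sm}(k)\subset\Sigma$ and $\Sigma\not\subset H_x$. Then
\[
\Sigma=X(k)\cap\eps^{-1}(E)
\]
for a subgroup $E\subset(\Z/2)^s$.
\end{thm}

\begin{proof}
Write $H=H_x$ and $D=D_x$.

\medskip\noindent
\textit{Step 1: $\Sigma$ contains a good point outside $H$.}

Let $w\in X\setminus H$. The form $T(\cdot,\cdot,w)$ is nonzero on $H$, because $T(x,x,w)\ne0$. The form $T(\cdot,w,w)$ is nonzero on $H$, because otherwise $H=H_w$ would contain $w$. So a general point of $D$ is transversal to $w$.

Fix $b_0\in\Sigma\setminus H$. By the above and \eqref{reflection}, the image $D'$ of $D$ under $t_{b_0}$ is a prime divisor not contained in $H$. We claim that the composition map $D\times D'\dashrightarrow X$ is dominant.

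We work over $\overline k$, and write $\widehat T$ for affine tangent spaces. Fix a smooth point $w\in D'\setminus H$, and let $y\in D$ be general. Choose representatives such that $z=y\circ w$ equals $y+w$. The tangent space of $X$ at $z$ is identified with $V/\langle y,w\rangle$, and the differential of composition is then induced by addition. If the claim fails, then $\widehat T_wD'$ lies in the hyperplane $\widehat T_yD+\overline kw$. Intersecting with $H$ gives
\[
N:=\widehat T_wD'\cap H\subset\widehat T_yD.
\]
So for $v\in N$ the quadratic form $T(\cdot,\cdot,v)$ vanishes on $D$, and therefore on $H$. Hence $T(v,v,\cdot)$ vanishes on $H$, and $\P(N)\subset\Sing D$. As $\dim N=n-1$, this contradicts Lemma \ref{geometry}(i). The claim follows.

By generic smoothness, the map $(y,y')\mapsto y\circ(b_0\circ y')$ is smooth on a dense open subset of $D\times D$. Since $D$ is $k$-rational, weak approximation and the implicit function theorem show that the closure of $\Sigma$ in $\XX$ has nonempty interior $\OO_1$. This closure is stable under transversal composition, which is an open map. So Lemma \ref{clopen} applies to $\OO_1$, and $\Sigma$ is dense in $\eps^{-1}(0)$. As $\Omega$ meets $\eps^{-1}(0)$, the set $\Sigma$ contains a good point $b\notin H$.

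\medskip\noindent
\textit{Step 2: A second tangent section.}

Choose a frame at $b$ whose lines avoid $\Sing D$. Each of its lines contains two points of $\Sigma$, namely $b$ and its intersection with $H$. It also meets $X^\circ$. By Proposition \ref{line closure}, all but finitely many of its $k$-points lie in $\Sigma$. Proposition \ref{fill section} gives $D_b^{\sm}(k)\subset\Sigma$. Note that $H_b\ne H$.

\medskip\noindent
\textit{Step 3: General good points lie in $\Sigma$.}

Let $z$ be a good point outside $H\cup H_b$ such that $H_z$ is not in the pencil spanned by $H$ and $H_b$. Since the Gauss map is finite, these conditions exclude a proper Zariski closed subset.

Let $H'$ be the member of the pencil through $z$. The lines of $X$ through $z$ span $H_z\ne H'$. By Lemma \ref{density}(ii), there is a $k$-line $L\subset X$ through $z$ that is not contained in $H'$ and avoids $\Sing D\cup\Sing D_b$. Then $L$ misses $H\cap H_b$, so $L\cap H$ and $L\cap H_b$ are distinct points of $\Sigma$. Proposition \ref{line closure} gives $z\in\Sigma$.

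\medskip\noindent
\textit{Step 4: Conclusion.}

Call an open set $O\subset\XX$ \emph{filled} if $(O\cap X(k))\setminus\Sigma$ is not Zariski dense. Let $\OO_2$ be the union of all filled open sets. By Step 3, it contains $\Omega$.

Let $(y,y')$ be a transversal pair, with $y$ and $y'$ in filled open sets $O$ and $O'$. Let $z\in X(k)$ be sufficiently close to $y\circ y'$. Then $y$ is transversal to $z$, and $t_z(y)\in O'$. Since $t_z$ is birational, we can choose a rational point $y_1$ near $y$ such that both $y_1$ and $t_z(y_1)$ lie in $\Sigma$. Hence $z\in\Sigma$. Thus \emph{every} rational point in some neighborhood of $y\circ y'$ lies in $\Sigma$.

In particular, Lemma \ref{clopen} gives $\OO_2=\eps^{-1}(E)$ for a subgroup $E$. Every $z\in\OO_2$ has the form $y\circ(y\circ z)$ with $y\in\OO_2$ transversal to $z$. Hence $X(k)\cap\OO_2\subset\Sigma$.

Conversely, let $z\in\Sigma$, and choose $y\in\OO_2$ transversal to $z$. The involution $t_z$ takes a small filled neighborhood of $y$ to a filled neighborhood of $z\circ y$. So $z=y\circ(z\circ y)\in\OO_2$.
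\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
We have $\max(n+2,s)\le\rk(X)\le n+1+\max(1,s)$.
\end{thm}

\begin{proof}
Let $x$ be a good point. By Propositions \ref{fill lines} and \ref{fill section}, there are $n+1$ points generating $D_x^{\sm}(k)$. By weak approximation, there are $\max(1,s)$ rational points outside $H_x$ whose images under $\eps$ generate $(\Z/2)^s$. By Theorem \ref{structure}, all these points together generate $X(k)$.

For the lower bound, note that the set generated by $B$ lies in the linear span of $B$, and that its image under $\eps$ lies in the subgroup generated by $\eps(B)$. The set $X(k)$ spans $\P^{n+1}$ and maps onto $(\Z/2)^s$.
\end{proof}

\begin{cor}\label{weak}
If tangent constructions are also allowed, then $X(k)$ is obtained from $\max(1,s)$ points. For $k=\Q$, one may start from any single rational point that is not an Eckardt point and that lies on the even component when $X(\R)$ is disconnected.
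\end{cor}

\begin{proof}
Let $B\subset X(k)$ contain a point $x$ that is not an Eckardt point, and suppose that $\eps(B)$ generates $(\Z/2)^s$. Let $\Sigma$ be the set obtained from $B$ by chords and tangents. The tangent lines at $x$ give the points \eqref{param}, so $D_x^{\sm}(k)\subset\Sigma$ by Lemma \ref{spreading}.

By Lemma \ref{geometry}(ii), some $y\in D_x^{\sm}(k)$ is not an Eckardt point. Then $H_y\ne H_x$, so the tangent lines at $y$ give points outside $H_x$. Now apply Theorem \ref{structure}.
\end{proof}

\section{Application: Hypersurfaces of Arbitrary Degree}\label{sec higher}

In this section we prove Theorem \ref{intro higher}. As above, a hyperplane section and one further point generate almost everything. Here we deduce this from a connecting lemma, and we start from one explicit linear section.

\begin{conv}
In this section $k$ is totally imaginary, $V=k^{n+2}$, and $X\subset\P(V)$ is defined by a nonsingular form $F$ of degree $d\ge3$. The letter $\Sigma$ denotes a chord-closed subset of $X(k)$.
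\end{conv}

\begin{thm}\label{higher}
If $n$ is sufficiently large in terms of $d$ and $k$, then some finite set generates all $k$-points of a dense open subset of $X$. If moreover $F$ lies in a certain dense Zariski open subset of the space of forms, then this finite set generates $X(k)$.
\end{thm}

\subsection{Notation and Known Results}
Two points $y,y'\in X(k)$ are \emph{linked through} $o$ if these three points are distinct and some line cuts out the cycle $(d-2)o+y+y'$ on $X$. If $o\in\Sigma$, then $y\in\Sigma$ if and only if $y'\in\Sigma$. This is the only construction we use.

We define the polars $F_{j,b}$, of degree $d-j$, by
\[
F(y+tb)=\sum_{j=0}^dt^jF_{j,b}(y).
\]
The \emph{strength} of a form is the least number of products of two forms of lower degree needed to express it as a sum. A nonzero linear form has infinite strength. The strength of a tuple is the least strength of a nontrivial linear combination of members of equal degree. Restriction to a subspace does not increase strength. The singular locus of a form of strength $\sigma$ has codimension at most $2\sigma$.

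The next theorem rests on \cite{AH20} and on Peck's theorem \cite{Pec49}.

\begin{thm}[{\cite[Theorems 1.4 and 3.6]{BDS24}}]\label{BDS}
There is a constant $C(d,r)$, depending also on $k$, with the following property. If a tuple of $r'\le r$ forms over $k$, of positive degrees at most $d$, has strength greater than $C(d,r)$, then its affine zero locus is irreducible of codimension $r'$ and has Zariski dense $k$-points.
\end{thm}

We fix
\[
C=C(d,2d),\qquad\rho=4C+5,\qquad m=\rho+2d.
\]
For a subspace $W\subset V$, we say that $\Sigma$ \emph{covers $W$ up to codimension $e$} if it contains every $k$-point of $X\cap\P(W)$ outside some closed cone of codimension at least $e$ in $W$.

\subsection{A Connecting Lemma}

\begin{lem}\label{connecting}
Let $W'$ be a hyperplane in a subspace $W\subset V$, and suppose that $\Sigma$ covers $W'$ up to codimension $2d-2$. Let $b,z\in W\setminus W'$ be rational zeros of $F$. Assume that $F_{d-1,b}$ and $F_{d-1,z}$ are nonzero on $W$, and that the tuple
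\[
F,\quad F_{j,b},\quad F_{j,z}\qquad(1\le j\le d-2)
\]
has strength greater than $C+1$ on $W$. If $b\in\Sigma$, then $z\in\Sigma$.
\end{lem}

\begin{proof}
Let $W'=\ker h$, and scale $b$ and $z$ so that $h(b)=h(z)=1$. Let $Y\subset W$ consist of those $y$ for which, identically in $t$,
\begin{equation}\label{two chords}
\begin{aligned}
F(y+tb)&=t\,(t+h(y))^{d-2}F_{d-1,b}(y),\\
F(y+tz)&=t\,(t+h(y))^{d-2}F_{d-1,z}(y).
\end{aligned}
\end{equation}
Comparing coefficients shows that $Y$ is defined by $2d-3$ forms, which are congruent modulo $h$ to the forms in the statement. Their strength exceeds $C$, and it still does after we adjoin a nonzero linear form. By Theorem \ref{BDS}, $Y$ is irreducible of codimension $2d-3$, lies in no hyperplane, and has dense $k$-points.

Put $o=y-h(y)b$ and $o'=y-h(y)z$. These formulas define two projections $W\to W'$. The preimages of the exceptional cone in $W'$ have codimension at least $2d-2$, so they do not contain $Y$. Choose $y\in Y(k)$ outside both preimages, with
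\[
h(y)\,F_{d-1,b}(y)\,F_{d-1,z}(y)\ne0.
\]
By \eqref{two chords}, $o$ and $o'$ lie on $X$, so they belong to $\Sigma$. Moreover, $b$ is linked to $y$ through $o$, and $y$ is linked to $z$ through $o'$.
\end{proof}

\subsection{An Explicit Linear Section}
In variables $x_{ia},w_{ia}$, with $1\le i\le m$ and $1\le a\le d$, put
\[
G_0=\sum_{i=1}^mx_{i1}x_{i2}\cdots x_{id},\qquad
G=G_0+\sum_{i,a}w_{ia}x_{ia}(x_{ia}+w_{ia})^{d-2}.
\]
The following lemma is an instance of the universality of forms of high strength \cite{KZ20}; compare \cite[\S1.3]{BDS24}.

\begin{lem}\label{embedding}
For $n$ sufficiently large, there is an injective linear map $\phi:k^{2md}\to V$ such that $F\circ\phi$ is a nonzero multiple of $G$.
\end{lem}

\begin{proof}
Let $\Lambda$ be a nonzero linear functional on the space of forms of degree $d$ on $k^{2md}$. Choose a linear form $\mu$ with $\Lambda(\mu^d)\ne0$. On the subspace of maps $\phi=\mu(\cdot)v$, the form $\phi\mapsto\Lambda(F\circ\phi)$ restricts to $\Lambda(\mu^d)F(v)$. Its strength is therefore at least $(n+2)/2$.

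Choose a basis $\Lambda_1,\dots,\Lambda_r$ of the space of functionals with $\Lambda_i(G)=0$ for $i<r$. For large $n$, Theorem \ref{BDS} gives a rational $\phi$ with $\Lambda_i(F\circ\phi)=0$ for $i<r$ and $\Lambda_r(F\circ\phi)\ne0$. Then $F\circ\phi$ is a nonzero multiple of $G$.

Finally, the partial derivatives of $G$ are linearly independent, as one sees by restricting a relation to each coordinate plane $(x_{ia},w_{ia})$. Hence $\phi$ is injective.
\end{proof}

We identify $k^{2md}$ with its image, and rescale $F$ so that it restricts to $G$. Let $W_0$ be the subspace on which all $w_{ia}$ vanish. We view its elements as $m\times d$ matrices.

\begin{prop}\label{seed}
Some finitely generated $\Sigma$ covers $W_0$ up to codimension $m-1$.
\end{prop}

\begin{proof}
For $a<d$, let $\Pi_a\subset W_0$ consist of the matrices supported on columns $a$ and $d$. As $d\ge3$, the form $F$ vanishes on $\Pi_a$.

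\medskip\noindent
\textit{Step 1: The $k$-points of $\P(\Pi_a)$ lie in a finitely generated set.}

Let $\xi$ be one of the coordinates on $\Pi_a$, and let $e$ be the basis vector of the corresponding variable $w$. For $u\in\Pi_a$ with $\xi(u)=1$, put $o_u=u-e$. For $v\in\Pi_a$ we have
\[
F(v+to_u)=-t\,(t+\xi(v))\,\xi(v)^{d-2}.
\]
So, if $\xi(v)\ne0$, then $v$ is linked through $o_u$ to $v-\xi(v)o_u$. If also $u'\in\Pi_a$ has $\xi(u')=1$, then $v+\xi(v)(u'-u)$ is linked through $o_{u'}$ to the same point. Thus, once $o_u,o_{u'}\in\Sigma$, the set $\Sigma\cap\P(\Pi_a)$ is invariant under the transvection $v\mapsto v+\xi(v)(u'-u)$ and its inverse.

Let $\mathfrak o$ be the ring of integers of $k$. The group $\SL_{2m}(\mathfrak o)$ is generated by finitely many elementary transvections \cite{BMS67}. By the finiteness of the class number, it has finitely many orbits on $\P^{2m-1}(k)$. We take as generators the finitely many points $o_u$ required, together with one point of each orbit.

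\medskip\noindent
\textit{Step 2: Changing one column at a time.}

Let $x\in W_0$ be a rational zero of $G_0$ having two rows $i_1,i_2$ without zero entries. On $x+\Pi_a$, the form $G_0$ is a quadratic form
\[
Q=\sum_ic_ix_{ia}x_{id}
\]
in the $\Pi_a$-component, with $c_{i_1}c_{i_2}\ne0$. Let $B$ be its bilinear form. For zeros $v,v'$ of $Q$ we have $Q(v+t(v'-v))=t(1-t)B(v,v')$. So if $B(v,v')\ne0$, the corresponding points are linked through $v'-v\in\Pi_a$.

The quadric $Q=0$ is irreducible and has dense $k$-points. Hence any two rational zeros outside the radical are both non-orthogonal to a third rational zero. The component of $x$ lies outside the radical. By two links we may therefore replace column $a$ by $(1,\dots,1)$, and column $d$ by any solution of $\sum c_ix_{id}=0$ with support $\{i_1,i_2\}$. Rows $i_1$ and $i_2$ still have no zero entries.

Doing this for $a=1,\dots,d-1$, we reach the matrix whose first $d-1$ columns consist of ones and whose last column has entries $1$ and $-1$ in rows $i_1$ and $i_2$. We add these finitely many matrices to the generators. The matrices with at most one row free of zeros form a cone of codimension $m-1$, which proves the proposition.
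\end{proof}

\subsection{Adding One Dimension at a Time}
Call a pair $(b,z)$ of vectors in $V_{\overline k}$ \emph{regular} if the following two conditions hold.
\begin{enumerate}
\item The linear forms $F_{d-1,b}$ and $F_{d-1,z}$ are nonzero on $W_0$.
\item For $1\le j\le d-2$, every nontrivial combination of $F_{j,b}$ and $F_{j,z}$ restricts to a form on $W_0$ whose singular locus has codimension at least $\rho$.
\end{enumerate}
By semicontinuity, the irregular pairs form a closed subset $\II\subset V\times V$ defined over $k$. It is stable under scaling either vector.

\begin{lem}\label{regular}
For every subspace $W\supset W_0$, the set $\II\cap(W\times W)$ has codimension at least $2d+1$ in $W\times W$.
\end{lem}

\begin{proof}
Every component is a cone, so it meets $W_0\times W_0$. It is therefore enough to treat $W=W_0$.

For $b,z\in W_0$, call a row $i$ \emph{independent} if, for each $1\le j\le d-1$, the $j$-th polars of $x_{i1}\cdots x_{id}$ with respect to the $i$-th rows of $b$ and $z$ are linearly independent. For each $j$ this is a nonempty open condition on the two rows: take the indicator vectors of $\{1,\dots,j\}$ and $\{2,\dots,j+1\}$.

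Suppose that at least $\rho$ rows are independent. Then each nontrivial combination of the two $j$-th polars is a sum of at least $\rho$ nonzero forms in disjoint sets of variables, so $(b,z)$ is regular. An irregular pair thus has at least $m-\rho+1=2d+1$ rows that are not independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
Choose subspaces $W_0\subset W_1\subset\dots\subset W_l=V$ over $k$, each of codimension one in the next. We show by induction that some finitely generated $\Sigma$ covers $W_i$ up to codimension $2d$. For $i=0$ this follows from Proposition \ref{seed}.

The singular locus of $G_0$ has codimension $2m$, so $F$ has strength at least $m$ on $W_{i+1}$. By Theorem \ref{BDS}, its zero locus there is irreducible, has dense $k$-points, and is not contained in $W_i$. By Lemma \ref{regular}, it has a $k$-point $b\notin W_i$ such that
\[
\II_b=\{z\in W_{i+1}:(b,z)\in\II\}
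\]
has codimension at least $2d$. Add $b$ to the generators. For a regular pair, the combinations in (2) have strength at least $\rho/2>2C+2$. So Lemma \ref{connecting} shows that every rational zero $z\in W_{i+1}\setminus(W_i\cup\II_b)$ lies in $\Sigma$. This completes the induction and proves the first assertion.

Now let $z\in X(k)$, and assume that
\begin{equation}\label{polar condition}
F_{j,z}\text{ has strength greater than }C+1\text{ for }1\le j\le d-2.
\end{equation}
Choose general points $b_1,\dots,b_{d-1}\in X(k)$. They lie in $\Sigma$ and are pairwise regular. We claim that some pair $(b_i,z)$ satisfies the strength hypothesis of Lemma \ref{connecting} on $V$.

If not, two of these points, say $b$ and $b'$, fail for the same $j$. By \eqref{polar condition}, there are scalars $\gamma,\gamma'$ such that $F_{j,b}+\gamma F_{j,z}$ and $F_{j,b'}+\gamma'F_{j,z}$ have strength at most $C+1$. Then some nontrivial combination of $F_{j,b}$ and $F_{j,b'}$ has strength at most $2C+2$, contrary to regularity. This proves the claim.

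The set $\Sigma$ covers every hyperplane of $V$ up to codimension $2d-1$. Applying Lemma \ref{connecting} with a hyperplane that avoids $b_i$ and $z$, we get $z\in\Sigma$.

It remains to see that, for general $F$, condition \eqref{polar condition} holds at every point of $X$. If $z=(1:0:\dots:0)$, the restriction of $F_{j,z}$ to $x_0=0$ is the coefficient of $x_0^j$ in $F$. This is an arbitrary form of degree $e=d-j\ge2$ in $n+1$ variables. Such forms make up a space of dimension at least $n^e/e!$, whereas those of strength at most $C+1$ over $\overline k$ lie in a subvariety of dimension $O_{d,k}(n^{e-1})$. For large $n$ the codimension exceeds $n+1$. Letting $z$ vary in $\P^{n+1}$, we conclude that the forms $F$ violating \eqref{polar condition} somewhere lie in a proper closed subset.
\end{proof}

\begin{rem}
Theorem \ref{higher} fails over $\Q$ for even $d\ge4$. The real locus of
\[
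x_1^d+\dots+x_{n+1}^d=x_0^d
\]
bounds a strictly convex body. A line through two of its points meets it only in those points, each with multiplicity one. So every set of rational points is chord-closed. On the other hand, the rational points are Zariski dense for large $n$ by \cite{Ski97}.
\end{rem}

\appendix

\section{Real Cubic Hypersurfaces}\label{sec real}

In this appendix we prove the facts about real points used in Section \ref{sec lines}. Part (i) is classical.

\begin{lem}\label{real}
Let $v$ be a real place of $k$.

(i) Exactly one component of $X(k_v)$ has nonzero class in $H^1(\P^{n+1}(\R),\Z/2)$; we call it odd. There is at most one other component, which we call even. A real line not contained in $X$ meets the even component in an even number of points, counted with multiplicity.

(ii) The odd component contains a point at which $q$ is balanced.
\end{lem}

\begin{proof}
(i) The components are disjoint compact hypersurfaces of $\P^{n+1}(\R)$. The class of a component is the parity of its intersection number with a line not contained in $X$. As the degree is $3$, some component is odd. Two odd components would meet, since the generator of $H^1(\P^{n+1}(\R),\Z/2)$ has nonzero square. A line joining two even components is not contained in $X$, and would meet $X$ in at least four points counted with multiplicity.

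(ii) Since its square is nonzero, the generator of $H^1(\P^{n+1}(\R),\Z/2)$ restricts nontrivially to the odd component. So the preimage of this component in $\R^{n+2}\setminus\{0\}$ is a connected manifold of dimension $n+1$. Remove from it the vectors $x$ for which $T(x,\cdot,\cdot)$ has rank at most $20$. By Lemma \ref{geometry}(ii), they form a semialgebraic set of codimension at least $2$. The remaining manifold $M$ is therefore connected.

Let $M_+$ and $M_-$ be the subsets of $M$ on which $T(x,\cdot,\cdot)$ has at most $10$ positive and at most $10$ negative eigenvalues, respectively. They are closed and disjoint, and $x\mapsto-x$ exchanges them. Hence they do not cover $M$. At a point outside both, $T(x,\cdot,\cdot)$ has at least $11$ eigenvalues of each sign, so $q$ is balanced.
\end{proof}

\end{document}
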